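# A short proof that the fusion systems of the sporadic groups are tame

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite group, $S\in\mathrm{Syl}_p(G)$ and $\mathcal F=\mathcal F_S(G)$. A subgroup $P\le S$ is *centric* if $C_G(P)=Z(P)\times O_{p'}(C_G(P))$. The linking system $\mathcal L$ has the centric subgroups as objects. A morphism $P\to P'$ is the class $[g]$, modulo $O_{p'}(C_G(P))$, of an element $g$ with $P^g\le P'$.

The group $\mathrm{Aut}(\mathcal F)$ consists of the fusion-preserving automorphisms of $S$. The group $\mathrm{Aut}(\mathcal L)$ consists of the automorphisms of $\mathcal L$ that preserve inclusions and the distinguished subgroups $[P]\le \mathrm{Aut}_{\mathcal L}(P)$. Factoring out conjugation by $N_G(S)$ gives the outer automorphism groups, with natural maps
$$\mathrm{Out}(G)\xrightarrow{\ \kappa\ }\mathrm{Out}(\mathcal L)\xrightarrow{\ \mu\ }\mathrm{Out}(\mathcal F).$$
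The system $\mathcal F$ is *tame* if it is realized by some finite group for which $\kappa$ is split surjective.

**Theorem A (Oliver [O]).** *Let $G$ be a sporadic simple group and $p$ a prime dividing $|G|$. Then $\mathcal F$ is tame. If $p=2$ or $S$ is nonabelian, then $\kappa$ and $\mu$ are isomorphisms, with two exceptions:*

- *for $(G,p)=(M_{11},2)$, $\mathrm{Out}(G)=1$ and $|\mathrm{Out}(\mathcal F)|=|\mathrm{Out}(\mathcal L)|=2$;*
- *for $(G,p)=(He,3)$, $|\mathrm{Out}(G)|=2$ and $\mathrm{Out}(\mathcal F)=\mathrm{Out}(\mathcal L)=1$.*

### Previous work

The only proof I know is Oliver's. Its longest part shows that $\mu$ is injective at $p=2$. It does so by determining, group by group, a family of essential subgroups, mostly from classifications of maximal 2-local subgroups. Later, Glauberman and Lynd [GL2] showed that $\ker\mu$ is always elementary abelian, and Villareal [V] studied it for groups of Lie type.

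### What is new

1. Theorem 3 is a general criterion, with an elementary proof, that replaces the determination of essential subgroups. To apply it one needs only two subgroups containing $S$.
2. We bound $\mathrm{Out}(\mathcal F)$ by restricting to a local subgroup, as Oliver does, but we treat all primes together. We need neither the list of simple sporadic fusion systems nor tameness theorems for groups of Lie type. The three special cases get shorter arguments.
3. Lemma 5 removes central automorphisms uniformly. It also covers a point passed over in the arXiv version of [O]: for $Fi_{22}$ at $p=3$, the cohomology group in Lemma 4 is not zero.

Using cocycles and norm maps here goes back to Glauberman and to Glauberman–Lynd [GL1]. Lemmas 1 and 4 are folklore; compare [L].

### Quoted results

No result of [O] is used. We take two results as given, as [O] does.

**(I)** The map $\mu$ is always surjective, and is bijective for odd $p$ ([O2, Theorem C], [GL1, Theorem 1.1]). In particular, automorphisms of $\mathcal F$ lift to $\mathcal L$.

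**(II)** Let $p=2$. The maps $\kappa$ and $\mu$ are isomorphisms for $M_{22},M_{23},J_2,J_3,McL$ [AOV1, Proposition 4.5 and its proof] and for $M_{12},Ly,HS,O'N$ [AOV2]. The fusion system of $M_{11}$ is tame, with $|\mathrm{Out}(\mathcal F)|=|\mathrm{Out}(\mathcal L)|=2$ [AOV1, Proposition 4.4 and its proof].

We also use known facts about subgroups of sporadic groups and their modules, stated where needed. Those without a reference are in [At] or [GLS, §5.3].

## 2. Rigid automorphisms

In this section $G$ is any finite group and $p=2$. Each class in $\ker\mu$ contains a *rigid* automorphism $\alpha$, meaning one that is the identity on $S$. Such an $\alpha$ fixes every object, and the homomorphism underlying every morphism.

Let $D$ be the set of $g\in G$ that conjugate some centric subgroup $P$ into $S$. For such $g$,
$$\alpha[g]=[g\,t(g)]\quad\text{for a unique }t(g)\in Z(P^g).$$
Since $\alpha$ commutes with restriction, $t(g)$ does not depend on $P$. Functoriality gives
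$$t(gh)=t(g)^h\,t(h)\qquad\text{if }P,\,P^g,\,P^{gh}\le S\text{ for some centric }P.\tag{1}$$
Call $g\in D$ *fixed* if $t(g)=1$. Elements of $S$ are fixed, and composing rigid automorphisms multiplies their functions $t$.

**Lemma 1.** *If $R\trianglelefteq S$ is centric, then $\alpha$ agrees on $N_G(R)$ with conjugation by some $w\in Z(S)$.*

*Proof.* The cocycle $t\colon N_G(R)\to Z(R)$ vanishes on a Sylow 2-subgroup. So $t(g)=(w^g)^{-1}w$ for some $w\in Z(R)$, and $S$ centralizes $w$. ∎

Fix an involution $z\in Z(S)$ and put $C=C_G(z)$. For the rest of this section assume:
$$\text{every element of }C\cap D\text{ is fixed.}\tag{2}$$

For $g\in D$, the involution $y=z^{g^{-1}}$ lies in the centre of $S\cap S^{g^{-1}}$. Call $y$ *bad* if $g$ is not fixed. This depends only on $y$. Indeed, Sylow's theorem in $C$ gives $g_0$ with $y^{g_0}=z$ and $C_S(y)^{g_0}\le S$, and then $g\in g_0C$.

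Call a centric subgroup *moved* if some non-fixed element conjugates it into $S$. Thus the moved subgroups are the centric subgroups of the groups $C_S(y)$ with $y$ bad, and each such $C_S(y)$ is itself moved.

**Lemma 2.** *Let $H\ge S$ be a subgroup consisting of fixed elements. Then no element of $z^H$ is bad. Nor is any $C$-conjugate of an element $y_0\in z^H\cap C$ for which $|C_C(y_0):C_{C\cap H}(y_0)|$ is odd.*

*Proof.* The first claim is immediate. Suppose that $y$ is bad and $C$-conjugate to $y_0$, and put $P=C_S(y)$. By Sylow's theorem there is $c\in C$ with $P^c\le S$ and $y^c\in z^H$. There is then $h\in H$ with $P^{ch}\le S$ and $y^{ch}=z$. But $ch$ is fixed by (1), a contradiction. ∎

**Theorem 3.** *Assume (2). Let $V$ and $Q$ be normal subgroups of $S$ containing $z$, such that none of $V$, $Q$, $C_S(Q)$ contains a bad involution. Suppose that $V$ is elementary abelian of order at least $8$, that $V^\#\subseteq z^G$, and that one of the following holds.*

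(i) *$Q$ is extraspecial.*

(ii) *$Q$ is elementary abelian, and whenever the three involutions $x$ of a four-subgroup of $S$ have the same centralizer $U\ne Q$ in $Q$, we have $U=[Q,x]\langle z\rangle$ for each of them.*

*Then $\alpha=1$.*

*Proof.* Suppose not. Replacing $\alpha$ by a suitable power, we may assume that $t\neq1$ and $t^2=1$. Choose a moved subgroup $P$ with $|P|$ maximal and, subject to this, with $U=P\cap Q$ of maximal order. Since $P$ centralizes a bad involution, $z\in U<Q$.

By Sylow's theorem, each $R\le S$ has a conjugate $R_0\le S$ with $N_S(R_0)\in\mathrm{Syl}_2(N_G(R_0))$, and there is $h$ with
$$R^h=R_0,\qquad N_S(R)^h\le S.\tag{3}$$
If $R$ is centric and $|N_S(R)|>|P|$, then $h$ is fixed, by maximality.

**Step 1.** *Let $R$ be centric with $|N_S(R)|>|P|$, and let $n\in N_G(R)$ be non-fixed. Then $R_1=C_{N_S(R)}(t(n))$ is moved.*

The fixed elements of $N_G(R)$ form a subgroup $M$. With $h$ as in (3), $N_S(R_0)^{h^{-1}}$ is a Sylow subgroup of $M$. By (1),
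$$\text{for }s\in N_S(R):\qquad nsn^{-1}\in M\iff s\text{ centralizes }t(n).\tag{4}$$
So $R_1^{\,n^{-1}}\le M$, and hence $R_1^{\,n^{-1}mh}\le S$ for some $m\in M$. The element $n^{-1}mh$ is not fixed.

**Step 2. A four-group of bad involutions.**

Take a non-fixed $k$ with $P^k\le S$. Apply (3) to $P$ and to $P^k$, with the same $R_0$, to get fixed elements $h$ and $h'$. Then $g=kh'h^{-1}$ is a non-fixed element of $N_G(P)$. So $v=z^g\in Z(P)$ is bad, and $P=C_S(v)$ by maximality.

In fact $P\in\mathrm{Syl}_2(C_C(v))$. To see this, let $P\le P_1\le C_C(v)$ with $P_1$ a 2-group. Choose $c,c'\in C$ with $P_1^{\,c}\le S$ and $P_1^{\,g^{-1}c'}\le S$. Applying (1) to $P^c$ shows that $c^{-1}g^{-1}c'$ is not fixed. Thus $P_1^{\,c}$ is moved, and $P_1=P$.

Put $T=N_S(P)$. Since $|V|\ge8$, the normal subgroup $P\cap V=C_V(v)$ of $T$ has order at least $4$. Choose a four-group $L\trianglelefteq T$ with $z\in L\le P\cap V$, and set
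$$X=L^g,\qquad R=C_P(X).$$
Then $|P:R|\le2$. The subgroup $C_G(R)$ of $C_C(v)$ is normalized by $P$, so $C_P(R)=Z(R)$ is Sylow in it. Hence $R$ is centric.

The group $T^g$ normalizes $R$. Apply Step 1 and (4) to $P$ and $n=g^{-1}$: they show that $s^g$ is not fixed for $s\in T\setminus P$. Thus
$$N_G(R)\text{ contains a non-fixed element.}\tag{5}$$

Let $y\in L^\#$. Then $C_S(y)$ contains the centric subgroup $R^{g^{-1}}$. Since $y$ is not bad, some fixed $f$ takes $y$ to $z$ and $C_S(y)$ into $S$. The non-fixed element $g^{-1}f$ takes $y^g$ to $z$. So all three involutions of $X$ are bad.

It follows that $[X,U]\le X\cap Q=1$, so $R\cap Q=U$. As $|P:R|\le 2$, the choice of $P$ now gives:
$$\text{no moved subgroup containing }R\text{ meets }Q\text{ in more than }U.\tag{6}$$
In particular, $C_Q(x)=U$ for every $x\in X^\#$.

**Step 3. A norm vanishes.**

Let $A=N_Q(R)/U=C_{Q/U}(R)$. This is a nontrivial elementary abelian group, and so $|N_S(R)|>|P|$. The group $A$ acts on $W=\Omega_1(Z(R))$, which contains $X$ and $z$. Write $W$ additively, and put $\partial_a=1+a$ for $a\in A$.

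These operators commute and have square zero. Also $\partial_aW\le Q$ and $\partial_b\partial_aW\le\langle z\rangle$. The norm $\nu=\sum_{a\in A}a$ is the product of the $\partial_a$ over any basis of $A$. We show that $\nu W=0$.

First, for each $x\in X^\#$ there is $a\in A^\#$ such that
$$\partial_aW\subseteq\{\partial_bx: b\in A\}+\langle z\rangle.\tag{7}$$
Indeed, the group $Q_x=\{q\in Q:[x,q]\in\langle z\rangle\}$ is $R$-invariant and contains $U$ with index at most $2$. So we can choose $a\in A^\#$ with $Q_x/U\le\langle a\rangle$. Any $u\in\partial_aW$ lies in $U$ and centralizes $Q_x$.

Hence $u\equiv[x,q]$ modulo $\langle z\rangle$ for some $q\in Q$. In case (ii) this is the hypothesis. In case (i) it holds because $[\bar Q,x]=C_{\bar Q}(x)^\perp$ in the symplectic space $\bar Q=Q/\langle z\rangle$. Now $R$ centralizes $x$ and $[x,q]$, so it fixes the coset $C_Q(x)q=Uq$. Thus $Uq\in A$, which proves (7).

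There are three cases.

- If $|A|\ge8$, then $\nu W=0$, since any product of three operators $\partial_a$ vanishes.
- If $|A|=4$, then $\nu X\le\langle z\rangle$, so $\nu x=0$ for some $x\in X^\#$. Thus $\partial_c\partial_bx=0$ for all $b,c\in A$. Take $a$ as in (7) and extend it to a basis $a,c$. Then $\nu W=\partial_c\partial_aW=0$.
- The case $A=\langle a\rangle$ cannot occur. Here $\partial_a$ is injective on $X$, because $C_Q(x)=U$ for $x\in X^\#$. So (7) gives $\partial_aX=\langle\partial_ax,z\rangle$ for every $x\in X^\#$. Choosing $x$ with $\partial_ax=z$ contradicts $|\partial_aX|=4$.

**Step 4. Averaging.**

By (1), $u\cdot n=u^n+t(n)$ is an affine action of $N_G(R)$ on $W$. The orbit of $0$ is $\Omega=t(N_G(R))$. By Step 1 and (6), $A$ acts freely on $\Omega\setminus\{0\}$. Hence $|\Omega|$ is odd, and by Step 3 the sum of its elements is $0$.

The sum of an orbit of odd length is a fixed point of the affine action. So $\Omega=\{0\}$, contradicting (5). ∎

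## 3. Injectivity of $\mu$ at the prime 2

Let $G$ be one of the fifteen sporadic groups other than $J_1$ and those in (II), and let $\alpha$ be rigid. If $G\ne Fi_{23}$, then $Z(S)=\langle z\rangle$ has order $2$. In $Fi_{23}$, $Z(S)=\langle d_1,d_2d_3\rangle$ for commuting transpositions $d_i$, and we take $z=d_1d_2d_3$.

For each $G$ we name below a subgroup $H\ge S$ with $F^*(H)=O_2(H)$. By Lemma 1 we may adjust $\alpha$ by an element of $Z(S)$ so that $H$ consists of fixed elements. We show that then $\alpha=1$.

### Condition (2)

Unless $G=Co_3$, we have $F^*(C)=O_2(C)$, so $\alpha$ acts on $C$ as some $w\in Z(S)$. Moreover $w\in\langle z\rangle$. For $Fi_{23}$, this holds because $w$ centralizes $C\cap H$, which permutes $d_1,d_2,d_3$ transitively. So (2) holds.

In $Co_3$ we have $C=2.Sp_6(2)$. By the Borel–Tits theorem, its fully normalized radical 2-subgroups are normal in $S$. By Lemma 1, the normalizers of the centric ones consist of fixed elements. Alperin's fusion theorem in $C$ now gives (2).

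### Nine groups with $Q=O_2(C)$ extraspecial

Here $C_S(Q)=\langle z\rangle$. The $C$-classes of noncentral involutions in $Q$ correspond to the orbits of $C$ on nonzero singular vectors of $Q/\langle z\rangle$. The table gives the orbit lengths, in bold when the involutions lie in $z^G$. See also [A3], [Pa], [NW], [KW], [Mü].

| $G$ | $C$ | $H$ | orbit lengths |
|---|---|---|---|
| $M_{24},He$ | $2^{1+6}_+.L_3(2)$ | $2^6{:}3.S_6$ | **7**, **7**, 21 |
| $Suz$ | $2^{1+6}_-.U_4(2)$ | $2^{4+6}{:}3A_6$ | **27** |
| $Co_1$ | $2^{1+8}_+.\Omega_8^+(2)$ | $2^{4+12}.(S_3\times3S_6)$ | **135** |
| $Th$ | $2^{1+8}_+.A_9$ | $2^5.L_5(2)$ | **135** |
| $HN$ | $2^{1+8}_+.\Omega_4^+(4).2$ | $2^3.[2^8].(3\times L_3(2))$ | **75**, 60 |
| $J_4$ | $2^{1+12}_+.3M_{22}.2$ | $2^{3+12}.(S_5\times L_3(2))$ | **693**, 1386 |
| $\mathbb B$ | $2^{1+22}_+.Co_2$ | $2^3.[2^{32}].(S_5\times L_3(2))$ | **46575**, 2300, 2049300 |
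| $\mathbb M$ | $2^{1+24}_+.Co_1$ | $2^3.[2^{36}].(3S_6\times L_3(2))$ | **8292375**, 98280 |

Lemma 2 applies to every $y_0\in z^H\cap Z_2(S)$, since $C_S(y_0)$ is then Sylow in $C_C(y_0)$.

In the last seven rows take $V=Z(O_2(H))$, whose involutions $H$ permutes transitively. A four-subgroup of $V$ that is normal in $S$ centralizes $Q/\langle z\rangle$, so it lies in $Q$. It supplies such a $y_0$ in the one bold class.

In the first row, both bold orbits have odd length, so both classes meet $Z_2(S)$. We have $Z_2(S)\le O_2(H)$ and $z^G\cap O_2(H)=z^H$, so each class contains a suitable $y_0$. Take for $V$ the subgroup $2^4\trianglelefteq C$ generated by either class.

In all nine cases neither $Q$ nor $V$ contains a bad involution, and Theorem 3(i) applies.

### The Fischer groups

For $Fi_{22},Fi_{23},Fi_{24}'$ take $H=2^{10}.M_{22}$, $2^{11}.M_{23}$, $2^{11}.M_{24}$, and let $Q=O_2(H)=C_S(Q)$. We use the following facts [A2].

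The group $H/Q$ permutes $n=22,23,24$ commuting transpositions $d_i$. The products $d_id_j$, for $i<j$, are distinct elements of $Q$. The involution $z$ is a product of $n-20$ of the $d_i$, and $z^G\cap Q=z^H$. So $Q$ contains no bad involution.

The centralizer $C_Q(x)$ of an involution $x\in S$ determines the pairs $\{i,j\}$ that $x$ stabilizes, and hence its image in $M_n$. So condition (ii) holds vacuously.

For $V^\#$ take, respectively:

- the products of two transpositions from a hexad;
- the products along the lines of a Fano plane on a heptad;
- the seven sextets refining a trio.

These configurations lie in $M_n$-orbits of odd lengths $77$, $253\cdot15$ and $3795$. We can therefore choose $V\trianglelefteq S$, and Theorem 3 applies.

### The Rudvalis group

We use the following facts ([A1, 12.12], [AS, Theorem J.1.1]).

**(R)** There is a subgroup $H=2^{3+8}{:}L_3(2)$, in which $V=Z(O_2(H))$ is the natural module and $O_2(H)/V$ is the Steinberg module. There is an elementary abelian $E\trianglelefteq C$ of order $32$ containing $V$, with $C_C(E)\cong Q_8\times2^4$. The quotient $E/\langle z\rangle$ is the natural module for $C/O_2(C)\cong\Sigma L_2(4)$. The group $O_2(C)$ induces on $E$ all transvections with centre $\langle z\rangle$.

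Take $Q=E$. It contains every involution of $C_S(E)$. Since $C$ is transitive on $E\setminus\langle z\rangle$, Lemma 2 shows that none of these is bad.

Let $x\in S$ be an involution not centralizing $E$. Either $x$ acts freely on $E/\langle z\rangle$, and then $C_E(x)=[E,x]\langle z\rangle$ has order $8$. Or $x$ is a transvection with centre $\langle z\rangle$, and then its action is determined by $C_E(x)$, which has order $16$. So (ii) holds, and Theorem 3 applies.

### The groups $Co_2$ and $Co_3$

Take $H=2^{10}{:}M_{22}{:}2$ and $H=2^4.A_8$.

In $Co_2$, the other conjugates of $z$ in $C$ form two $C$-classes, of lengths $1008$ and $1260$ (see [PS]). They are represented in $z^H$ by $(C\cap H)$-orbits of lengths $16$ and $60$. In $Co_3$ there is one class, of length $630$, represented by an orbit of length $14$.

In each case the 2-parts of the two lengths agree. By Lemma 2 there are no bad involutions, so $\alpha=1$.

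Thus $\mu$ is injective for all fifteen groups.

## 4. Bounding $\mathrm{Out}(\mathcal F)$

In this section and the next we prove
$$|\mathrm{Out}(\mathcal F)|\le|\mathrm{Out}(G)|\tag{8}$$
for these fifteen groups at $p=2$, and whenever $p$ is odd and $S$ is nonabelian.

### Sylow subgroups of order $p^3$

Here $S$ has exponent $p$ and $\mathrm{Out}(S)=GL_2(p)$. By definition, $\mathrm{Out}(\mathcal F)\le N/\mathrm{Out}_G(S)$, where $N$ is the normalizer of $\mathrm{Out}_G(S)$ in $GL_2(p)$.

| $p$ | $G$ | $\mathrm{Out}_G(S)$ | $N$ |
|---|---|---|---|
| 3 | $M_{12}$ | $2^2$ | $D_8$ |
| 3 | $J_2$ | $8$ | $SD_{16}$ |
| 3 | $M_{24},He$ | $D_8$ | $SD_{16}$ |
| 3 | $J_4,Ru$ | $SD_{16}$ | same |
| 5 | $HS$ | $8{:}2$ | $4\wr2$ |
| 5 | $McL$ | $3{:}8$ | $24{:}2$ |
| 5 | $Ru$ | $4\wr2$ | same |
| 5 | $Co_3$ | $24{:}2$ | same |
| 5 | $Co_2,Th$ | $4S_4$ | same |
| 7 | $He$ | $3\times S_3$ | $6\times S_3$ |
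| 7 | $O'N$ | $3\times D_8$ | $3\times D_{16}$ |
| 7 | $Fi_{24}'$ | $6\times S_3$ | $6\wr2$ |
| 11 | $J_4$ | $5\times2S_4$ | same |
| 13 | $\mathbb M$ | $3\times4S_4$ | same |

This gives (8) except for $M_{24}$. In $M_{24}$ and $He$ at $p=3$, exactly two of the four subgroups of order $9$ in $S$ have all their nontrivial elements conjugate in $G$. Since $SD_{16}$ is transitive on the four, $\mathrm{Out}(\mathcal F)=1$ for both groups.

### Two lemmas

Let $H=N_G(Q)\ge S$, where $Q=O_p(H)$ and $C_G(Q)\le Q$. Then $H=\mathrm{Aut}_{\mathcal L}(Q)$. Put
$$H^*=H/Q\le\mathrm{Out}(Q),\qquad N=N_{\mathrm{Out}(Q)}(H^*),\qquad\bar Q=Q/\Phi(Q).$$

**Lemma 4.** *If $\mathrm{Aut}(\mathcal F)$ preserves the $G$-class of $Q$, then $|\mathrm{Out}(\mathcal F)|\le ab$, where $a=|H^1(H^*,Z(Q))|$ and $b=|N:H^*|$. If $\mathrm{Aut}(\mathcal F)$ has no nontrivial element centralizing $Q$, one may take $a=1$.*

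*Proof.* Conjugate normal subgroups of $S$ are conjugate in $N_G(S)$. So the stabilizer of $Q$ in $\mathrm{Aut}(\mathcal L)$ maps onto $\mathrm{Out}(\mathcal F)$. It acts on $H$, and hence maps to $N/H^*$.

An element of the kernel centralizes $Q$ after adjustment by $N_H(S)$. It then acts on $H$ as $x\mapsto x\,\delta(x)$ for a cocycle $\delta\colon H^*\to Z(Q)$. Coboundaries give conjugations by $Z(Q)$. ∎

**Lemma 5.** *Let $Q$ be extraspecial with centre $Z$. Suppose that*

(a) *some $L\trianglelefteq S$ of order $p^2$ has $N_G(L)\not\le N_G(Z)$, and*

(b) *$\dim[\bar Q,u]\ge3$ for every $u\in H^*$ of order $p$.*

*Then any $\beta\in\mathrm{Aut}(\mathcal F)$ centralizing $Q$ is trivial.*

*Proof.* We have $[S,\beta]\le C_S(Q)=Z$. Also $L\le Q$, since $L$ centralizes $\bar Q$. Put $R=C_S(L)$, a Sylow subgroup of $C_G(L)$, and note that $S=QR$. By the Frattini argument, some $g$ normalizes $L$ and $R$ and has $Z^g\ne Z$.

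Let $\gamma$ be the conjugate of $\beta|_R$ by $g$, so that $[R,\gamma]\le Z^g$. Since $\beta$ preserves fusion, $\beta^{-1}\gamma$ lies in $\mathrm{Aut}_G(R)$. It centralizes $L$ and $R/L$, so it is a $p$-element induced by $C_G(L)$. It is therefore conjugation by some $u\in R$.

Now $[Q\cap R,u]\le Z^g$ and $|Q:Q\cap R|=p$, so $\dim[\bar Q,u]\le2$. By (b), $u\in Q$. Hence $[C_Q(L),u]\le Z\cap Z^g=1$, which forces $u\in L$. Thus $\beta|_R=\gamma$, and $[R,\beta]\le Z\cap Z^g=1$. ∎

### The generic cases

Each row below describes a maximal subgroup $H=Q.H^*$ containing $S$, and where needed a characteristic subgroup $K$ of $H^*$.

| $p$ | $G$ | $Q$ | $H^*$ | $K$ | $b\le$ |
|---|---|---|---|---|---|
| 2 | $M_{24},Co_3$ | $2^4$ | $L_4(2)$ | – | 1 |
| 2 | $Th$ | $2^5$ | $L_5(2)$ | – | 1 |
| 2 | $Fi_{22}$ | $2^{10}$ | $M_{22}$ | $H^*$ | 2 |
| 2 | $Fi_{23}$ | $2^{11}$ | $M_{23}$ | $H^*$ | 1 |
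| 2 | $Co_1,Fi_{24}'$ | $2^{11}$ | $M_{24}$ | $H^*$ | 1 |
| 2 | $Suz$ | $2^{1+6}_-$ | $\Omega_6^-(2)$ | – | 2 |
| 2 | $He$ | $2^{1+6}_+$ | $L_3(2)$ | $H^*$ | 2 |
| 2 | $Co_2$ | $2^{1+8}$ | $Sp_6(2)$ | $H^*$ | 1 |
| 2 | $HN$ † | $2^{1+8}$ | $\Omega_4^+(4).2$ | $\Omega_4^+(4)$ | 2 |
| 2 | $J_4$ † | $2^{1+12}$ | $3M_{22}.2$ | $3M_{22}$ | 1 |
| 2 | $\mathbb B$ | $2^{1+22}$ | $Co_2$ | $H^*$ | 1 |
| 2 | $\mathbb M$ | $2^{1+24}$ | $Co_1$ | $H^*$ | 1 |
| 3 | $Suz$ | $3^5$ | $M_{11}$ | $M_{11}$ | 2 |
| 3 | $Co_3,Ly$ | $3^5$ | $2\times M_{11}$ | $M_{11}$ | 1 |
| 3 | $HN$ | $3^4$ | $2(A_4\times A_4).4$ | $2^{1+4}_+$ | 2 |
| 3 | $McL$ | $3^{1+4}$ | $2S_5$ | $H^*$ | 2 |
| 3 | $Co_2$ | $3^{1+4}$ | $2^{1+4}_-.S_5$ | $2^{1+4}_-$ | 1 |
| 3 | $Co_1$ | $3^{1+4}$ | $Sp_4(3).2$ | – | 1 |
| 3 | $Fi_{22}$ † | $3^{1+6}$ | $2^{3+4}.3^2.2$ | $2^{3+4}$ | 2 |
| 3 | $Fi_{23}$ † | $3^{1+8}$ | $2^{1+6}_-.3^{1+2}.2S_4$ | $2^{1+6}_-$ | 1 |
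| 3 | $\mathbb B$ | $3^{1+8}$ | $2^{1+6}_-.O_6^-(2)$ | $2^{1+6}_-$ | 1 |
| 3 | $Fi_{24}'$ | $3^{1+10}$ | $U_5(2).2$ | $U_5(2)$ | 2 |
| 3 | $\mathbb M$ | $3^{1+12}$ | $2Suz.2$ | $2Suz$ | 1 |
| 5 | $Co_1$ | $5^{1+2}$ | $GL_2(5)$ | – | 1 |
| 5 | $Ly$ | $5^{1+4}$ | $4S_6$ | $2A_6$ | 1 |
| 5 | $HN$ † | $5^{1+4}$ | $2^{1+4}_-.5.4$ | $2^{1+4}_-$ | 2 |
| 5 | $\mathbb B$ | $5^{1+4}$ | $2^{1+4}_-.A_5.4$ | $2^{1+4}_-$ | 1 |
| 5 | $\mathbb M$ | $5^{1+6}$ | $2J_2.4$ | $2J_2$ | 1 |
| 7 | $\mathbb M$ | $7^{1+4}$ | $3\times2S_7$ | $2A_7$ | 1 |

Here $O^\pm_{2m}(2)=\mathrm{Out}(2^{1+2m}_\pm)$ denotes the full orthogonal group.

**Lemma 4 applies.** An automorphism of $\mathcal F$ takes $Q$ to some $Q'\trianglelefteq S$ with $\mathrm{Aut}_{\mathcal L}(Q')\cong H$. If $Q$ is extraspecial, then $N_G(Q')\le N_G(Z(S))=H$, so $Q'=Q$. If $Q$ is abelian, the list of maximal subgroups of index prime to $p$ shows that $N_G(Q')$ is conjugate to $H$.

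**The bounds on $b$.** In the rows without $K$, the entry is $|\mathrm{Out}(Q):H^*|$.

If $K$ is absolutely irreducible on $\bar Q$, Schur's lemma gives
$$|N|\le(p-1)\,|\mathrm{Aut}(K)|.\tag{9}$$
Absolute irreducibility holds except for $He$, $HN$, $J_4$ at $p=2$ and $Fi_{22}$ at $p=3$. For $(Co_2,2)$, $\bar Q$ is the spin module. For $(McL,3)$, an element of order $5$ has four distinct eigenvalues, permuted transitively by its normalizer. In the other rows, $\dim\bar Q$ is the least degree of a faithful representation of $K$ in characteristic $p$ (see [HM] for quasisimple $K$).

Inequality (9) gives the stated bound directly, apart from the following seven cases.

- $(He,2)$. The module $\bar Q$ is a sum of two nonisomorphic absolutely irreducible modules. So $K$ has trivial centralizer, and (9) still holds.
- $(J_4,2)$. The group $K$ is absolutely irreducible on $\mathbb F_4^6$, so $|N|\le3\,|\mathrm{Aut}(K)|=|H^*|$.
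- $(HN,2)$. Here $\bar Q$ is the natural module $\mathbb F_4^4$, and its quadratic form is the trace of the $\mathbb F_4$-form [NW, §3.1]. So $N$ lies in the group $\Omega_4^+(4).2^2$ of semilinear isometries.
- $(Fi_{22},3)$. By [W, p. 201], $K=\{(x_1,x_2,x_3)\in Q_8^3:x_1x_2x_3=\pm1\}$, acting on a sum of three nonisomorphic planes. Its normalizer lies in $GL_2(3)\wr S_3$ and equals $K.(S_4\times S_3)$. Thus $N/K$ lies in a Sylow 3-normalizer of $S_4\times S_3$, which has order $36$.
- $(Fi_{23},3)$. The scalars lie in $K$, and $H^*/K$ is a parabolic subgroup of $\mathrm{Out}(K)\cong SO_5(3)$. So it is self-normalizing.
- $(Ly,5)$. The two classes of elements of order $3$ in $K$ have different traces. So $N$ induces at most $S_6$ on $K$, and $|N|\le4\cdot720$.
- $(HN,5)$. The image of $N$ in $\mathrm{Out}(K)\cong S_5$ normalizes a subgroup of order $5$. So $|N|\le4\cdot16\cdot20=2|H^*|$.

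**The factor $a$ for abelian $Q$.** The group $H^1$ vanishes for the natural modules of $L_4(2)$ and $L_5(2)$. It also vanishes when $p$ is odd and $-1\in H^*$.

The remaining modules belong to Mathieu groups, and their cohomology is known ([A2, 22.7–22.8], [MS]). It vanishes for the Todd modules of $M_{22}$, $M_{23}$ and $M_{11}$, which occur in $Fi_{22}$, $Fi_{23}$ and $Suz$. It vanishes for the Golay code module of $M_{24}$, which occurs in $Co_1$. It has order $2$ for the Todd module of $M_{24}$, which occurs in $Fi_{24}'$.

**The factor $a$ for extraspecial $Q$.** The group $H^1(H^*,Z(Q))$ embeds in $\mathrm{Hom}(O^{p'}(H^*),Z(Q))$. Outside the five rows marked †, $O^{p'}(H^*)$ is perfect, so $a=1$. In those five rows we use Lemma 5.

For $p=2$, condition (a) comes from the subgroups $V$ of Section 3, on which $H$ induces $L_3(2)$. For odd $p$ it comes from the following overgroups of $S$: $\Omega_7(3)<Fi_{22}$, $\;3^3.[3^7].GL_3(3)<Fi_{23}$, and $5^2.5.5^2.4A_5<HN$.

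Condition (b) is checked as follows.

- For $J_4$ and $HN$ at $p=2$, an involution outside $K$ is $\mathbb F_4$-semilinear and not linear, so it acts freely. An involution in $K$ inverts an element $r$ of order $5$ with $\dim[\bar Q,r]=8$. In both cases $\dim[\bar Q,u]\ge4$.
- For $Fi_{22}$, an element of order $3$ either permutes the three planes cyclically or is nontrivial on each of them.
- For $Fi_{23}$, the space $[K/Z(K),u]$ is nonzero and nondegenerate, so some commutator $[k,u]$ has order $4$. This commutator has no nonzero fixed vector. Hence $2\dim[\bar Q,u]\ge8$.
- For $HN$ at $p=5$, the Hall–Higman theorem shows that $u$ has minimal polynomial of degree at least $4$.

In every row we obtain $ab\le|\mathrm{Out}(G)|$, which is (8).

## 5. The three remaining cases

It remains to treat $(J_3,3)$, $(Ru,2)$ and $(Th,3)$. We use the same local subgroups as Oliver, and the first two arguments are shortened forms of his.

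### $J_3$ at $p=3$

By [J], $|S|=3^5$, the centre $Z$ of $S$ has order $9$ and lies in $S'$, and $S/Z$ is extraspecial. Also $N_G(S)=S\langle x\rangle$, where $x$ has order $8$ and acts faithfully on $S/S'$ and on $Z$.

Let $\lambda,\lambda^3$ be the eigenvalues of $x$ on $S/S'$. Taking commutators shows that its eigenvalues are $-1$ on $S'/Z$, and $-\lambda,-\lambda^3$ on $Z$. So there is no nonzero $x$-equivariant homomorphism from $S/S'$ to $S'/Z$ or to $Z$.

Hence $N_{\mathrm{Aut}(S)}(\langle x\rangle)$ acts faithfully on $S/S'$, and so has order at most $16$. The Frattini argument gives $|\mathrm{Out}(\mathcal F)|\le2$.

### $Ru$ at $p=2$

Use the notation of (R), and put $R=O_2(H)$. Up to conjugacy, $H$ is the only maximal subgroup of odd index with order divisible by $7$. So each class in $\mathrm{Out}(\mathcal F)$ is represented by some $\beta\in\mathrm{Aut}(\mathcal L)$ that acts on both $H$ and $C$.

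Adjust $\beta$ by an element of $S$ so that it centralizes $V$. It then centralizes $H/R$, and hence the absolutely irreducible module $R/V$. That module is projective, so after adjusting by an element of $R$ we have $x^\beta=x\,\delta(x)$ for a cocycle $\delta\colon H\to V$. Since $\mathrm{Hom}_H(R/V,V)=0$, the cocycle factors through $H/R=L_3(2)$.

Now $\beta$ centralizes $C_C(E)\le R$. This is a self-centralizing normal subgroup of $C$ with centre $E$, so $[C,\beta]\le E$. Hence $\delta$ induces a $C$-equivariant homomorphism $O_2(C)\to E/\langle z\rangle$. Its image lies in the proper subspace $V/\langle z\rangle$, so it is trivial. Thus $\delta$ takes at most two values on $O_2(C)R/R$, a group of order $4$.

If $\delta$ were not a coboundary, the associated affine action of $L_3(2)$ on the eight points of $V$ would have no fixed point. It would then be transitive, with stabilizers of order $21$, and $\delta$ would be injective on $S/R$. So $\delta$ is a coboundary, and $\mathrm{Out}(\mathcal F)=1$.

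### $Th$ at $p=3$

Let $H_1=N_G(Z(S))$, $H_2=N_G(Z_2(S))$ and $Q_i=O_3(H_i)$. We use the following facts ([At], [A1, 14.1–14.3]).

The $H_i$ are distinct maximal subgroups, with $F^*(H_i)=Q_i$ and $H_i/Q_i\cong GL_2(3)$. The central involution of $H_i/Q_i$ inverts $Q_i/Q_i'$. The chief factors of $H_1$ in $Q_1$ have order at most $9$.

Thus $N_G(S)=ST$ with $T$ a four-group. Put $L_i=O^{3'}(H_i)$. Then $\langle L_1,L_2\rangle$ is normal in $\langle H_1,H_2\rangle=G$, so it equals $G$. Each $\beta\in\mathrm{Aut}(\mathcal L)$ acts on both $H_i$, and the two actions agree on $ST$.

*First, $\mathrm{Out}(\mathcal F)$ is a 3-group.* Let $\beta$ have order prime to $3$ and centralize both groups $S/Q_i$. Then $\beta$ centralizes $L_i/Q_i\cong SL_2(3)$. By coprime action, $[S,\beta]=[L_i,\beta]\trianglelefteq L_i$ for both $i$, so $[S,\beta]=1$. Hence the $3'$-part of $|\mathrm{Aut}(\mathcal F)|$ is at most $4$, and $T$ accounts for all of it.

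*Next, let $\beta$ be a 3-element.* Choose Sylow 2-subgroups $D_i\cong SD_{16}$ of $H_i$ containing $T$, so that $H_i=SD_i$. Adjust $\beta$ by an element of $S$ so that it normalizes $D_2$. It is still a 3-element. Since $\mathrm{Aut}(SD_{16})$ is a 2-group, $\beta$ centralizes $D_2$, and in particular $T$.

Let $K\cong Q_8$ be the quaternion subgroup of $D_1$, and let $\tau\in T$ be its involution. Each chief factor of $H_1$ in $Q_1$ is either inverted by $\tau$ or centralized by $K$. Therefore $C_{Q_1K}(\tau)=C_{Q_1}(\tau)\times K$. So $\beta$ normalizes $K$, hence normalizes $D_1=KT$, and hence centralizes $D_1$ too.

Let $X$ be the largest normal subgroup of $S$ centralized by $\beta$. It contains $Z(S)$, which has order $3$. Since $H_i=SD_i$, the normal closure of $X\cap Q_i$ in $H_i$ is centralized by $\beta$. Thus $X\cap Q_i\trianglelefteq H_i$.

As $X$ is not normal in $G$, we have $S=XQ_i$ for some $i$. The normal closure of $X$ in $H_i$ centralizes $Q_i/(X\cap Q_i)$, and it contains an involution inverting $Q_i/Q_i'$. So $Q_i\le X$ and $X=S$. Hence $\mathrm{Out}(\mathcal F)=1$.

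## 6. Proof of Theorem A

Suppose first that $S$ is abelian. By Burnside's theorem, $\mathcal F$ is realized by $G_0=N_G(S)/O_{p'}(N_G(S))$. The linking system of $G_0$ has one object, with automorphism group $G_0$. So $\kappa$ is an isomorphism for $G_0$, and $\mathcal F$ is tame.

At $p=2$ this case occurs only for $J_1$. There $\mu$ is injective by Lemma 1. Also $\mathrm{Out}(\mathcal F)=1=\mathrm{Out}(G)$, because $7{:}3$ is self-normalizing in $L_3(2)$.

The ten groups in (II) are settled at $p=2$. In every other case with $S$ nonabelian, $\mu$ is an isomorphism by (I) and Section 3, and (8) holds by Sections 4 and 5.

For $(He,3)$ we showed that $\mathrm{Out}(\mathcal F)=1$. So $\mathrm{Out}(\mathcal L)=1$, and $\mathcal F$ is tame.

In the remaining cases, a nontrivial element of $\ker(\mu\kappa)$ would be represented by an outer automorphism $\gamma$ of $G$ centralizing $S$. But $|\mathrm{Out}(G)|\le2$, and none of the orders $|C_G(\gamma)|$ listed in [At] for the outer classes is divisible by $|S|$. (For $p=2$ see also [L, Theorem 1.1].) So $\mu\kappa$ is injective, and by (8) it is bijective. Hence $\kappa$ is an isomorphism and $\mathcal F$ is tame. ∎
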